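\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\overline{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Path-space moderate deviations for the critical Curie-Weiss model in an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Curie-Weiss spin-flip dynamics with site-dependent fields near a critical point of any order. We only assume that the empirical distribution of the fields converges. For an arbitrary space-time scaling, we give a necessary and sufficient condition for the magnetization to satisfy a path-space moderate deviation principle, and we compute the rate function. For i.i.d.\ fields with any law, this extends the critical principles that Collet and Kraaij proved for fields $\pm B$, and shows that their restriction on the scaling is sharp. On all the moderate space scales that they left open, we prove a principle with a different time scale and a sample-dependent rate function. We also obtain the annealed principle, which has a slower speed.

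\medskip
\noindent\emph{Keywords:} moderate deviations $\cdot$ mean-field interaction $\cdot$ quenched and annealed disorder $\cdot$ multicritical points $\cdot$ monotone coupling
\end{abstract}

\section{Introduction}

At a critical point of a mean-field spin system, the restoring force on the magnetization vanishes to first order. Fluctuations become large and slow, and very sensitive to disorder. The random field Curie-Weiss model is the simplest system in which thermal noise and disorder can be seen to compete.

At equilibrium the model is understood for i.i.d.\ fields with a finite second moment. Say that a critical point has order $k$ if the restoring force vanishes like $x^k$. Amaro de Matos and Perez \cite{AP91} found that the magnetization of $n$ spins then has sample-dependent fluctuations of size $n^{-1/(2k)}$. L\"owe and Meiners \cite{LM12} proved almost sure moderate deviation principles for deviations of larger polynomial size.

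For the dynamics, path-space large deviations are due to Dai Pra and den Hollander \cite{DH96}, and metastability for continuous field laws was studied in \cite{BBI09}. Collet and Dai Pra \cite{CD12} described the critical fluctuations on the space-time scale $n^{1/4}$, for symmetric laws with finite support. Path-space moderate deviations were obtained in \cite{CK17} for the homogeneous model, and in \cite{CGK20,CK20} for other models of Curie-Weiss type.

The work closest to ours is that of Collet and Kraaij \cite{CK18}, whose results we quote with the numbering of the arXiv version. They take i.i.d.\ symmetric fields $\pm B$, so that the dynamics reduces to a two-dimensional Markov chain. They prove a moderate deviation principle for $b_nm_n(b_n^{k-1}t)$, where $m_n$ is the magnetization, on the critical curve ($k=3$) and at the tri-critical point ($k=5$), provided that $b_n^{2k}n^{-1}\log\log n\to0$. For $b_n=n^\alpha$ this means $\alpha<1/6$ and $\alpha<1/10$. We know of no path-space moderate deviation principle at criticality for other field laws or on finer scales. We prove the following.

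\begin{itemize}
\item The principle holds for \emph{arbitrary} fields whose empirical distribution converges, at critical points of \emph{any order}. No independence, symmetry, finite support or moment condition is needed (Theorem~\ref{thm:main}).
\item For any scaling and any constant centering, the principle holds \emph{if and only if} one explicit sequence of functions of one variable converges to a confining drift (Theorem~\ref{thm:iff}).
\item For i.i.d.\ fields, the growth condition of \cite{CK18} is sharp for their time scale, whatever the centering constants (Theorem~\ref{thm:iid}). With the right time scale and a moving centering, there is a principle on every remaining space scale $b_n\ll\sqrt n$ (Theorem~\ref{thm:beyond}).
\item After averaging over the disorder, the speed drops from $nb_n^{-k-1}$ to $nb_n^{-2k}$, and the rate function is finite only on a one-parameter family of paths (Theorem~\ref{thm:annealed}).
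\end{itemize}
We do not treat non-critical stationary points, where there is no separation of time scales.

For general fields there is no finite-dimensional order parameter and the flip rates are unbounded, so we do not use the Hamilton--Jacobi method of \cite{CK18}. In Section~\ref{sec:fast} we compare the system with independent spins, through the standard monotone coupling of attractive systems \cite{Li85}, and show that all directions but one relax quickly. In Section~\ref{sec:slow} we construct the slow variable. Its linear part is the critical direction found in \cite{CD12}, and correcting an observable by fast variables is the idea of \cite{PSV77} used in \cite{CK18}. The noise is handled by exponential martingales, in the spirit of \cite{Pu94}. Section~\ref{sec:iid} treats i.i.d.\ fields. Appendix~\ref{app} proves the two conjectures of \cite{CK18} on the form of the limiting drift.

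\section{Model and main results}

\subsection{Notation and definitions}

For $u\in\bR^n$ we write $\av u=n^{-1}\sum_iu_i$. Products, quotients and absolute values of vectors are taken coordinatewise. We fix $T>0$ and give $D[0,T]$ the Skorokhod topology. We write $x_n\ll y_n$ if $x_n/y_n\to0$. All results also hold along subsequences of $n$.

We use the large deviation principle (LDP) in the sense of \cite{DZ98}. A \emph{local} LDP on $D[0,T]$ consists of the lower bound for all open sets and the upper bound for closed sets that are bounded in the supremum norm. Given a speed $r_n$, events $A_n$ are \emph{negligible} if $r_n^{-1}\log\PR[A_n]\to-\infty$. Random variables $\eps_n$ \emph{vanish superexponentially} if $\{|\eps_n|>\eps\}$ is negligible for each $\eps>0$. A function $f(t,x)$ is \emph{confining} if $xf(t,x)\le C(1+x^2)$ on $[0,T]\times\bR$ for some $C$.

\subsection{Microscopic and macroscopic description of the model}

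For each $n$ let $\beta_n>0$, and let $h_1,\dots,h_n$ be real numbers, which may depend on $n$. The process $\sigma(t)\in\{-1,1\}^n$ has generator
\[
\cG_ng(\sigma)=\sum_{i=1}^ne^{-\beta_n\sigma_i(\av\sigma+h_i)}\,[g(\sigma^i)-g(\sigma)],
\]
where $\sigma^i$ is $\sigma$ with the $i$-th spin reversed. The magnetization is $m_n(t)=\av{\sigma(t)}$. For $m\in\bR$ put
\begin{gather*}
\pi_i(m)=\tanh(\beta_n(m+h_i)),\qquad \lambda_i(m)=2\cosh(\beta_n(m+h_i)),\\
F_n(m)=\av{\pi(m)}-m,\qquad \Gamma_n(m)^{-1}=\av{\pi'(m)/\lambda(m)}.
\end{gather*}
Then $\cG_n\sigma_i=-\lambda_i(\av\sigma)(\sigma_i-\pi_i(\av\sigma))$. The corresponding deterministic evolution on $[-1,1]^n$ is the \emph{quenched flow}
\begin{equation}\label{eq:flow}
\dot v_i=-\lambda_i(\av v)\,(v_i-\pi_i(\av v)).
\end{equation}

\begin{assumption}\label{ass}
We have $\beta_n\to\beta\in(0,\infty)$, and $\mu_n=n^{-1}\sum_i\delta_{h_i}$ converges weakly to a probability measure $\mu$. The point $m_*$ is critical, that is,
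\[
F(m_*)=F'(m_*)=0,\qquad\text{where } F(m)=\int\tanh(\beta(m+h))\,\mu(\mathrm dh)-m.
\]
\end{assumption}

This assumption is in force throughout. The function $F$ is real analytic and not identically zero. Hence there are an \emph{order} $k\ge2$ and a number $a\ne0$ with
\[
F(m_*+y)=-ay^k+O(y^{k+1}).
\]
We call $m_*$ \emph{stable} if $k$ is odd and $a>0$. The derivatives of $F_n$ of each positive order are uniformly bounded, and $F_n\to F$ locally uniformly together with all derivatives. As $n\to\infty$ and $m\to m_*$, we have $\Gamma_n(m)\to\Gamma$, where
\[
\frac1\Gamma=\frac\beta2\int\frac{\mu(\mathrm dh)}{\cosh^3(\beta(m_*+h))}.
\]
We measure the distance of $v\in[-1,1]^n$ from local equilibrium by
\[
\Delta(v)=\|v-\pi(\av v)\|,\qquad\text{where }\|u\|=\sup_{J\subseteq\bR\text{ interval}}\Big|\frac1n\sum_{i:\,h_i\in J}u_i\Big|.
\]

\subsection{Main results}

Consider a space scale $b_n$ and a time scale $\tau_n$ such that
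\begin{equation}\label{eq:scales}
b_n\to\infty,\qquad\tau_n\to\infty,\qquad r_n:=\frac{n}{b_n^2\tau_n}\to\infty .
\end{equation}
Let $c_n\in C^1[0,T]$ converge uniformly to $m_*$, and define
\begin{align*}
X_n(t)&=b_n\big(m_n(\tau_nt)-c_n(t)\big),\\
f_n(t,x)&=b_n\Big[\tau_nF_n\Big(c_n(t)+\frac x{b_n}\Big)-\frac{\dot c_n(t)}{\Gamma_n(c_n(t))}\Big].
\end{align*}
For constant $c_n$ this is simply $f_n(x)=b_n\tau_nF_n(c_n+x/b_n)$. To avoid an initial layer, we start the system near local equilibrium.

\begin{definition}\label{def:init}
The initial laws are \emph{admissible} if $X_n(0)$ satisfies an LDP at speed $r_n$ with a good rate function $I_0$, and one of the following holds:
\begin{enumerate}[(i)]
\item $b_n\Delta(\sigma(0))$ vanishes superexponentially;
\item the fields take only the values $\pm B_n$, $c_n\equiv0$, and $b_n\Delta(\sigma(0))^2$ vanishes superexponentially.
\end{enumerate}
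Deterministic initial configurations are \emph{prepared at $x$} if $X_n(0)\to x$ and $b_n\Delta(\sigma(0))\to0$. They are admissible at every speed.
\end{definition}

Configurations prepared at $x$ exist whenever $b_nF_n(c_n(0))\to0$. Indeed, let $p=c_n(0)+x/b_n$, sort the fields, and choose the spins one at a time so that the partial sums of $\sigma_i-\pi_i(p)$ stay in $[-1,1]$. Then $\|\sigma-\pi(p)\|\le2/n$ and $|\av\sigma-p|\le2/n+|F_n(p)|=o(1/b_n)$. Independent spins with means $\pi_i(p)$ are also admissible, by Hoeffding's maximal inequality.

\begin{theorem}[Moderate deviations in an arbitrary field]\label{thm:main}
Assume \eqref{eq:scales}. Suppose that $f_n\to f$ locally uniformly on $[0,T]\times\bR$, and that
\begin{equation}\label{eq:slow}
\sup_{t\le T}|F_n(c_n(t))|=O\big(b_n^{-1}\tau_n^{-1/2}\big).
\end{equation}
Then $f(t,\cdot)$ is a polynomial of degree at most $k$. For all admissible initial laws, $X_n$ satisfies the local LDP at speed $r_n$ with rate function
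\begin{equation}\label{eq:rate}
I(\gamma)=I_0(\gamma(0))+\frac{\beta}{4\Gamma}\int_0^T\big|\dot\gamma(t)-\Gamma f(t,\gamma(t))\big|^2\dd t
\end{equation}
for absolutely continuous $\gamma$, and $I(\gamma)=\infty$ otherwise. If $f$ is confining, then $I$ is good and the full LDP holds.
\end{theorem}

In the confining case we say that \emph{the moderate deviation principle (MDP) holds with drift $f$}. If the hypotheses hold for all $T$, the MDP extends to $D(\bR^+)$: the process $X_n$ is uniformly within $2b_n/n$ of a continuous process, to which the Dawson--G\"artner theorem applies.

For constant $c_n$, condition \eqref{eq:slow} follows from the convergence of $f_n(0)$. The remaining hypotheses are then necessary as well.

\begin{theorem}[Characterization]\label{thm:iff}
Assume \eqref{eq:scales}, and let $c_n\to m_*$ be constants. The following are equivalent.
\begin{enumerate}[(i)]
\item For each $x\in\bR$ there are configurations prepared at $x$ from which $X_n$ satisfies an LDP at speed $r_n$ with some good rate function.
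\item The functions $b_n\tau_nF_n(c_n+x/b_n)$ converge locally uniformly to a confining function.
\end{enumerate}
\end{theorem}

For the next three theorems, the fields are i.i.d.\ with an arbitrary law $\mu$ that is not a point mass, $\beta_n=\beta$, and $m_*$ is stable. The disorder enters through
\[
\xi_n=F_n(m_*),
\]
an average of bounded centered i.i.d.\ variables with variance $\Sigma^2=\operatorname{Var}\tanh(\beta(m_*+h_1))>0$.

\begin{theorem}[The threshold]\label{thm:iid}
Let $1\ll b_n\ll n^{1/(k+1)}$ and $\tau_n=b_n^{k-1}$. The following holds for almost every realization of the fields.
\begin{enumerate}[(a)]
\item If $b_n^{2k}n^{-1}\log\log n\to0$, the MDP holds with $c_n=m_*$, speed $nb_n^{-k-1}$ and drift $-ax^k$.
\item If $\liminf_nb_n^{2k}n^{-1}\log\log n>0$, then property (i) of Theorem~\ref{thm:iff} fails for every choice of constants $c_n\to m_*$, even one that depends on the fields.
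\end{enumerate}
\end{theorem}

From the threshold onwards, the disorder selects the time scale. Put $\ell_n=n^{1/(2k)}$.

\begin{theorem}[At and beyond the threshold]\label{thm:beyond}
Almost surely, the following holds along every subsequence on which $\sqrt n\,\xi_n$ converges to some $z\in\bR$.
\begin{enumerate}[(a)]
\item For $b_n=\ell_n$, $\tau_n=\ell_n^{k-1}$ and $c_n=m_*$, the MDP holds with drift $z-ax^k$.
\item Let $b_n\gg\ell_n$, assume \eqref{eq:scales}, and let $\tau_n\ell_n^{1-k}\to\vartheta\in[0,\infty)$. For $u_0\in\bR$ define $c_n$ and $u$ by
\begin{align*}
\dot c_n&=\tau_n\Gamma_n(c_n)F_n(c_n),& c_n(0)&=m_*+u_0/\ell_n,\\
\dot u&=\vartheta\,\Gamma\,(z-au^k),& u(0)&=u_0.
\end{align*}
Then the MDP holds with drift $f(t,x)=-\vartheta ka\,u(t)^{k-1}x$.
\end{enumerate}
\end{theorem}

The sequence $\sqrt n\,\xi_n$ converges in law to $N(0,\Sigma^2)$. By Skorokhod's representation, the environments for different $n$ can be coupled so that it converges almost surely. The proof is valid for any coupling, so the theorem then holds along the whole sequence, with a Gaussian parameter $z$ in the rate function.

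Table~\ref{tab} lists the resulting regimes. On the critical curve of \cite{CK18}, the drift is non-trivial for all $\alpha<1/3$, compared with the range $\alpha<1/6$ known before. At the tri-critical point the two ranges are $\alpha<3/10$ and $\alpha<1/10$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
exponent & time scale $\tau_n$ & centering & speed & drift\\
\hline\hline
$0<\alpha<\frac1{2k}$ & $n^{(k-1)\alpha}$ & $m_*$ & $n^{1-(k+1)\alpha}$ & $-ax^k$\\
$\alpha=\frac1{2k}$ & $n^{(k-1)/(2k)}$ & $m_*$ & $n^{(k-1)/(2k)}$ & $z-ax^k$\\
$\frac1{2k}<\alpha<\frac{k+1}{4k}$ & $n^{(k-1)/(2k)}$ & $c_n(t)$ & $n^{(k+1)/(2k)-2\alpha}$ & $-ka\,u(t)^{k-1}x$\\
$\frac{k+1}{4k}\le\alpha<\frac12$ & $1\ll\tau_n\ll n^{1-2\alpha}$ & $c_n(t)$ & $n^{1-2\alpha}/\tau_n$ & $0$\\
\hline
\end{tabular}
\caption{Quenched moderate deviations for i.i.d.\ fields and $b_n=n^\alpha$.}\label{tab}
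\end{table}

\begin{theorem}[Annealed moderate deviations]\label{thm:annealed}
Let $1\ll b_n\ll\ell_n$, $\tau_n=b_n^{k-1}$, $c_n=m_*$ and $x_0\in\bR$. Given the fields, choose $\sigma(0)$ measurably with $\|\sigma(0)-\pi(m_*+x_0/b_n)\|\le2/n$. Let $\gamma_z$ solve $\dot\gamma=\Gamma(z-a\gamma^k)$, $\gamma(0)=x_0$. Under the joint law of fields and spins, $X_n$ satisfies the LDP at speed $nb_n^{-2k}$. The rate function is good; it equals $z^2/(2\Sigma^2)$ at $\gamma_z$, $z\in\bR$, and is infinite at all other paths.
\end{theorem}

\begin{remark}[Two-valued fields]
Let $h_i=B\eta_i$ with $\eta_i=\pm1$ and $\av\eta\to0$, and let $m_*=0$. The critical curve is $\beta=\cosh^2(\beta B)$, and on it $\Gamma=2\cosh(\beta B)$. We have $k=3$ and $a=\beta(3-2\beta)/3$ for $\beta\ne3/2$, while $k=5$ and $a=9/20$ for $\beta=3/2$. Thus \eqref{eq:rate} gives the rate functions of \cite[Thms.~2.8, 2.9]{CK18}. Letting $\beta$ and $B$ depend on $n$ gives \cite[Thms.~2.10--2.12]{CK18}.

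The proofs in \cite{CK18} use exponential tightness of $b_n(m_n,q_n-\tanh(\beta B))$ at time $0$, where $q_n=\av{\sigma\eta}$; see Proposition~4.18 there. In their setting this implies Definition~\ref{def:init}(ii), because $\Delta\le C(|m_n|+|q_n-\tanh(\beta_nB_n)|+|\av\eta|)$.

Here $F_n=F+\av\eta\,G$ with $G$ smooth and even. If $|\sum_i\eta_i|\le1$, Theorem~\ref{thm:main} therefore applies with drift $-ax^k$ in the full range $1\ll b_n\ll n^{1/(k+1)}$. For i.i.d.\ signs, a small uniform counter-field has a similar effect. With fields $B\eta_i-\xi_n$ and centering $c_n=\xi_n$, we get $f_n(x)=b_n^kF(x/b_n)+O(b_n^{k-2}|\av\eta|)$. For $1<\beta<3/2$ the MDP then holds almost surely for all $1\ll b_n\ll n^{1/4}$.
\end{remark}

\section{Comparison with the quenched flow and fast relaxation}\label{sec:fast}

Below, $n$ is large, and $C$ denotes constants that depend neither on $n$ nor on the initial configuration. We use four properties of the seminorm.
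\begin{enumerate}[(N1)]
\item $|\av u|\le\|u\|\le\av{|u|}$. In particular $|F_n(\av v)|\le\Delta(v)$ and $|\Delta(v)-\Delta(v')|\le(1+\beta_n)\|v-v'\|$.
\item If $u^-\le u\le u^+$ coordinatewise, then $\|u\|\le\max(\|u^-\|,\|u^+\|)$.
\item If $g\ge0$ and every set $\{g>s\}$ is an interval, then $\|g(h)u\|\le\|u\|\sup g$. To see this, write $g=\int_0^{\sup g}\mathbf 1_{\{g>s\}}\dd s$.
\item $|\av{g(h)u}|\le(\sup|g|+\operatorname{TV}(g))\|u\|$, by summation by parts. Here $\operatorname{TV}$ is the total variation.
\end{enumerate}
As functions of the field, $\pi(m)$, $1/\lambda(m)$ and $\pi(m)/\lambda(m)$ have supremum and total variation bounded uniformly in $m$ and $n$.

\subsection{Comparison with independent spins}

For a continuous path $w$ with values in $[-2,2]$, let $\sigma^w$ consist of independent spins with flip rates $e^{-\beta_n\sigma_i(w(t)+h_i)}$. Its mean $v^w$ solves
\begin{equation}\label{eq:lin}
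\dot v^w_i=-\lambda_i(w)\,(v_i^w-\pi_i(w)).
\end{equation}
A solution $v$ of \eqref{eq:flow} satisfies $v=v^{w}$ with $w=\av v$.

\begin{lemma}\label{lem:response}
There is $\kappa>0$ such that any two solutions of \eqref{eq:lin} with the same initial point in $[-1,1]^n$ satisfy
\[
\av{|v^w(t)-v^{\tilde w}(t)|}\le\tfrac14\sup_{s\le t}e^{\kappa(t-s)}|w(s)-\tilde w(s)|.
\]
\end{lemma}

\begin{proof}
Let $\underline\lambda_i=\min_{[-2,2]}\lambda_i$, so that $\lambda_i\le C\underline\lambda_i$ on $[-2,2]$. The derivative in $w$ of the right side of \eqref{eq:lin} is at most $2\beta_n\lambda_i(w)$ in absolute value. Hence
\begin{align*}
|v_i^w(t)-v_i^{\tilde w}(t)|&\le C\int_0^t\underline\lambda_ie^{-\underline\lambda_i(t-s)}|w(s)-\tilde w(s)|\dd s\\
&\le\frac{C\underline\lambda_i}{\underline\lambda_i+\kappa}\sup_{s\le t}e^{\kappa(t-s)}|w(s)-\tilde w(s)|.
\end{align*}
The sequence $\mu_n$ is tight. So the average over $i$ of $\underline\lambda_i/(\underline\lambda_i+\kappa)$ tends to $0$ as $\kappa\to\infty$, uniformly in $n$.
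\end{proof}

\begin{lemma}\label{lem:indep}
For each $L>0$ there is $C_L$ such that, for every $w$, every deterministic initial configuration and every $\delta>0$,
\[
\PR\Big[\sup_{t\le L}\|\sigma^w(t)-v^w(t)\|>\delta\Big]\le C_Le^{-n\delta^2/4}.
\]
\end{lemma}

\begin{proof}
Call the supremum $Z$, and label the sites so that $h_1\le\dots\le h_n$. Let $T_{i,l}$ be the time of the $l$-th flip of spin $i$. One of the two flip rates of each spin is bounded by $e^{2\beta_n}$, and the two kinds of flip alternate. So the number of flips up to time $L$ is stochastically at most $1+2\,\mathrm{Poisson}(Le^{2\beta_n})$. Thus $\PR[T_{i,l}\le L]\le q_l$, where $\sum_l\sqrt{q_l}\le C_L$.

Put $S_j=\sup_{t\le L}|\sum_{i\le j}(\sigma_i^w(t)-v_i^w(t))|$. Then $Z\le2n^{-1}\max_jS_j$, and $S_j$ is a submartingale in $j$. By Doob's inequality, $\bE Z\le4n^{-1}\|S_n\|_{L^2}$. We have
\[
\sigma_i^w(t)-\sigma_i(0)=2\sigma_i(0)\sum_{l\ge1}(-1)^l\mathbf 1_{\{T_{i,l}\le t\}}.
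\]
Symmetrization with independent random signs $\epsilon_i$ gives
\[
\|S_n\|_{L^2}\le4\sum_{l\ge1}\Big\|\sup_{t\le L}\Big|\sum_i\epsilon_i\mathbf 1_{\{T_{i,l}\le t\}}\Big|\Big\|_{L^2}\le8\sum_{l\ge1}\sqrt{nq_l}.
\]
For the last step, condition on the flip times. The supremum is then at most the maximal modulus of a simple random walk with $\#\{i:T_{i,l}\le L\}$ steps, and Doob's inequality applies again. Hence $\bE Z\le C_Ln^{-1/2}$.

Changing the trajectory of one spin changes $Z$ by at most $2/n$. The bounded differences inequality \cite{Mc89} gives $\PR[Z>\bE Z+s]\le e^{-ns^2/2}$. Finally, use $(\delta-\bE Z)_+^2\ge\delta^2/2-(\bE Z)^2$.
\end{proof}

\begin{proposition}\label{prop:compare}
For each $L>0$ there is $C_L$ with the following property. If $\sigma(0)$ is deterministic and $v$ solves \eqref{eq:flow} with $v(0)=\sigma(0)$, then for $0<\delta\le1$,
\[
\PR\Big[\sup_{t\le L}\|\sigma(t)-v(t)\|>\delta\Big]\le C_Le^{-n\delta^2/C_L}.
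\]
\end{proposition}

\begin{proof}
Attach to each site two independent unit Poisson processes on $\bR_+^2$. At a point $(t,y)$ of the first, set the spin to $+1$ if $y\le e^{\beta_n(w+h_i)}$. At a point of the second, set it to $-1$ if $y\le e^{-\beta_n(w+h_i)}$. Taking $w=w(t)$ constructs $\sigma^w$, and taking $w=m_n(t-)$ constructs $\sigma$. These updates are monotone in $w$.

Let $\eps=\delta e^{-\kappa L}$ and $w^\pm(t)=\av{v(t)}\pm\eps e^{\kappa t}$, and start all processes from $\sigma(0)$. By Lemma~\ref{lem:indep}, outside an event of the required probability we have $\|\sigma^{w^\pm}-v^{w^\pm}\|\le\eps/4$ on $[0,L]$. Lemma~\ref{lem:response} then gives $\|\sigma^{w^\pm}(t)-v(t)\|\le\eps e^{\kappa t}/2$.

Let $\zeta=\inf\{t:|m_n(t)-\av{v(t)}|>\eps e^{\kappa t}\}$. For $t\le\zeta\wedge L$, monotonicity gives $\sigma^{w^-}(t)\le\sigma(t)\le\sigma^{w^+}(t)$. By (N2), $\|\sigma(t)-v(t)\|\le\eps e^{\kappa t}/2$ for these $t$. If $\zeta<L$, right-continuity would give $|m_n(\zeta)-\av{v(\zeta)}|\ge\eps e^{\kappa\zeta}$, contradicting (N1). So the bound holds on all of $[0,L]$.
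\end{proof}

\subsection{Relaxation of the quenched flow}

\begin{lemma}\label{lem:relax}
Let $v$ solve \eqref{eq:flow}, and put $p=\av{v(0)}$ and $D=\Delta(v(0))$.
\begin{enumerate}[(a)]
\item For all $t\ge0$, $|\av{v(t)}-p|\le3e^{\kappa t}D$ and $\|v(t)-\pi(p)\|\le2e^{\kappa t}D$.
\item There are constants $L\ge1$, $\rho_1>0$ and $C$ such that, if $|p-m_*|\le\rho_1$ and $D\le\rho_1$, then
\[
\Delta(v(L))\le\tfrac12D+C|F_n(p)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the constant path $p$ we have $v^p(t)-\pi(p)=e^{-\lambda(p)t}(v(0)-\pi(p))$. By (N3), $\|v^p(t)-\pi(p)\|\le D$, and so $|\av{v^p(t)}-p|\le D+|F_n(p)|\le2D$. By Lemma~\ref{lem:response}, the number $A=\sup_{s\le t}e^{-\kappa s}|\av{v(s)}-p|$ satisfies $A\le2D+A/4$. This is the first bound. Lemma~\ref{lem:response} also gives $\|v(t)-\pi(p)\|\le D+e^{\kappa t}A/4$, which implies the second.

(b) Write $m=\av{v(t)}$. We first remove the direct memory of the initial state, which is small only in the seminorm. Define
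\[
y_i(t)=e^{-\int_0^t\lambda_i(m(s))\dd s}\,(v_i(0)-\pi_i(p)),\qquad\tilde m=m-\av y,\qquad u=v-y-\pi(\tilde m).
\]
The integral is a convex function of $h_i$ and is at least $2t$. By (N3), $\|y(t)\|\le e^{-2t}D$. We have $\av u=-F_n(\tilde m)$ and $\av{|u(0)|}\le\beta_nD$. Moreover,
\[
\frac{\mathrm d}{\mathrm dt}(v_i-y_i)=-\lambda_i(m)u_i+e_i,\qquad
e_i=\lambda_i(m)(\pi_i(m)-\pi_i(\tilde m))=\frac{2\sinh(\beta_n\av y)}{\cosh(\beta_n(\tilde m+h_i))}.
\]
Thus $|e_i|\le Ce^{-2t}D$. Since $\tilde m=\av{v-y}$, we obtain
\begin{equation}\label{eq:u}
\dot u_i=-\lambda_i(m)u_i+e_i-\pi_i'(\tilde m)\,\dot{\tilde m},\qquad
\dot{\tilde m}=-\av{(\lambda(m)-2)u}+2F_n(\tilde m)+\av e.
\end{equation}

Introduce the weights $\omega_i=1-1/\lambda_i(m_*)\in[\frac12,1]$. As $n\to\infty$ and $\tilde m\to m_*$, we have $\av{\pi'(\tilde m)}\to1$ and $\av{\omega\pi'(\tilde m)}\to1-1/\Gamma$. In particular $\Gamma\ge2$. Choose $\rho_0>0$ such that, for large $n$ and $m,\tilde m$ within $\rho_0$ of $m_*$,
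\[
\av{\omega\pi'(\tilde m)}\le1-\frac1{2\Gamma},\qquad\lambda_i(m)\le2\lambda_i(m_*)\quad\text{for all }i.
\]
The second inequality implies $0\le\lambda_i(m)-2\le\omega_i\lambda_i(m)$. Let $N=\av{\omega|u|}$ and $Q=\av{\omega\lambda(m)|u|}\ge2N$. While $m$ and $\tilde m$ stay in this neighborhood, \eqref{eq:u} gives $|\dot{\tilde m}|\le Q+2|F_n(\tilde m)|+\av{|e|}$. Hence, almost everywhere,
\[
\dot N\le-Q+\av{|e|}+\Big(1-\frac1{2\Gamma}\Big)|\dot{\tilde m}|\le-\frac N\Gamma+2|F_n(\tilde m)|+2\av{|e|}.
\]
Also $\Delta(v)\le(1+\beta_n)\|y\|+2N$. So if $m$ and $\tilde m$ stay in the neighborhood up to time $L$, then
\begin{equation}\label{eq:contr}
\Delta(v(L))\le C_1\Big(e^{-L/\Gamma}D+\sup_{t\le L}|F_n(\tilde m(t))|\Big),
\end{equation}
where $C_1$ does not depend on $L$.

Fix $L\ge1$ with $C_1e^{-L/\Gamma}\le1/4$. By (a), $m$ and $\tilde m$ stay within $4e^{\kappa L}D$ of $p$ on $[0,L]$. As $F'(m_*)=0$, we can choose $\rho_1$ such that $\rho_2:=(1+4e^{\kappa L})\rho_1\le\rho_0$ and such that, for large $n$, $|F_n'|\le(16C_1e^{\kappa L})^{-1}$ on $[m_*-\rho_2,m_*+\rho_2]$. Then $|F_n(\tilde m)|\le|F_n(p)|+D/(4C_1)$, and \eqref{eq:contr} proves (b).
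\end{proof}

\section{Projection on the slow variable and moderate deviations at criticality}\label{sec:slow}

\subsection{The slow variable}

Define
\[
\Psi_n(p)=\int_{m_*}^p\frac{\mathrm dx}{\Gamma_n(x)},\qquad
\Phi(\sigma,p)=\Psi_n(p)+\frac1n\sum_{i=1}^n\frac{\sigma_i-\pi_i(p)}{\lambda_i(p)},\qquad
\Phi_n(\sigma)=\Phi(\sigma,\av\sigma).
\]
By (N4),
\begin{equation}\label{eq:corr1}
|\Phi_n(\sigma)-\Psi_n(\av\sigma)|\le C\Delta(\sigma).
\end{equation}
If the fields take only the values $\pm B_n$, then $\lambda_i(0)$ does not depend on $i$. Since $(1/\lambda)'=-\beta_n\pi/\lambda$, in this case (N4) gives
\begin{equation}\label{eq:corr2}
|\Phi_n(\sigma)-\Psi_n(\av\sigma)|\le|F_n(\av\sigma)|+C|\av\sigma|\,\Delta(\sigma).
\end{equation}

The next proposition says that $\Phi_n$ has drift $F_n(m_n)$ up to an error that is quadratic in the fast variables.

\begin{proposition}\label{prop:reduce}
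There are constants $\rho,C>0$ and a martingale $M$ such that the following holds. We have $M(0)=0$, the jumps of $M$ are at most $1/n$, and $\mathrm d\langle M\rangle=n^{-1}V(t)\dd t$ for a right-continuous process $V$. Let $S\ge1$ and $\delta>0$, and let $\sigma(0)$ be deterministic with $D_0+\delta\le\rho$, where $D_0=\Delta(\sigma(0))$. Put
\[
\zeta=\inf\{t:|m_n(t)-m_*|>\rho\ \text{ or }\ |F_n(m_n(t))|>\delta\}.
\]
With probability at least $1-CSe^{-n\delta^2/C}$, for all $t\le\zeta\wedge S$,
\begin{gather}
\Delta(\sigma(t))+\Big|V(t)-\frac{2}{\beta_n\Gamma_n(m_n(t))}\Big|\le C(D_0+\delta),\label{eq:R1}\\
\Big|\Phi_n(\sigma(t))-\Phi_n(\sigma(0))-\int_0^tF_n(m_n(s))\dd s-M(t)\Big|\le C(D_0^2+S\delta^2).\label{eq:R2}
\end{gather}
\end{proposition}

\begin{proof}
We begin with three estimates. Let $m=\av\sigma$, $p\in[-1,1]$ and $\eps=|m-p|+\|\sigma-\pi(p)\|$.

First, by the definition of $\Gamma_n$, two terms cancel in $\partial_p\Phi$, leaving
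\[
\partial_p\Phi(\sigma,p)=-\beta_n\av{(\sigma-\pi(p))\,\pi(p)/\lambda(p)}.
\]
By (N4), this derivative is $O(\eps)$ between $p$ and $m$. Hence
\begin{equation}\label{eq:E1}
\Phi(\sigma,p)=\Phi_n(\sigma)+O(\eps^2).
\end{equation}

Second, with $x=\beta_n(m-p)$ we have $\lambda_i(m)/\lambda_i(p)=\cosh x+\pi_i(p)\sinh x$. Therefore
\begin{equation}\label{eq:E2}
\cG_n\Phi(\cdot,p)(\sigma)=F_n(m)\cosh x-\av{\pi(p)(\sigma-\pi(m))}\,\sinh x=F_n(m)+O(\eps^2).
\end{equation}

Third, flipping spin $i$ changes $\Phi(\cdot,p)$ by $2/(n\lambda_i(p))\le1/n$ in absolute value. This happens at rate $\frac12e^{-\sigma_ix}\lambda_i(p)(1-\sigma_i\pi_i(p))$. So the Dynkin martingale of $\Phi(\cdot,p)$ has bracket density $n^{-1}V$, where
\begin{equation}\label{eq:E3}
V=\frac2n\sum_ie^{-\sigma_ix}\,\frac{1-\sigma_i\pi_i(p)}{\lambda_i(p)}=\frac2n\sum_i\frac{1-\pi_i(p)^2}{\lambda_i(p)}+O(\eps)=\frac{2}{\beta_n\Gamma_n(m)}+O(\eps).
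\end{equation}
Here we used (N4) and the fact that $1/\Gamma_n$ is uniformly Lipschitz.

Take $L$ and $\rho_1$ from Lemma~\ref{lem:relax}. Put $t_j=jL$, $p_j=m_n(t_j)$ and $D_j=\Delta(\sigma(t_j))$. On $[t_j,t_{j+1}]$, let $M$ have the increments of the Dynkin martingale of $\Phi(\cdot,p_j)$. By Proposition~\ref{prop:compare} and the Markov property, the following event has the required probability: on each block $[t_j,t_{j+1}]$ with $t_j\le S$, the process $\sigma$ stays within $\delta$, in the seminorm, of the quenched flow started from $\sigma(t_j)$.

We work on this event. If $\rho\le\rho_1$, $t_j<\zeta\wedge S$ and $D_j\le\rho_1$, then Lemma~\ref{lem:relax}(b) and (N1) give $D_{j+1}\le D_j/2+C_2\delta$, with a constant $C_2\ge1$. Choose $\rho=\min(1,\rho_1/(2C_2))$. By induction, $D_j\le2^{-j}D_0+2C_2\delta\le\rho_1$ for all $t_j\le\zeta\wedge S$. By Lemma~\ref{lem:relax}(a), throughout such a block
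\[
|m_n(t)-p_j|+\|\sigma(t)-\pi(p_j)\|\le\eps_j:=C(2^{-j}D_0+\delta).
\]
Together with \eqref{eq:E3}, this proves \eqref{eq:R1}. By Dynkin's formula, \eqref{eq:E1} and \eqref{eq:E2}, block $j$ contributes $O(\eps_j^2)$ to the left side of \eqref{eq:R2}. The sum over $t_j\le S$ is $O(D_0^2+S\delta^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: the limiting drift.} The $k$-th forward difference of $f_n(t,\cdot)$ at $0$, with unit step, is bounded in $n$. It equals $\tau_nb_n^{1-k}F_n^{(k)}(y_n)$ for some $y_n\to m_*$, and $F_n^{(k)}(y_n)\to-k!\,a\ne0$. Hence
\begin{equation}\label{eq:tau}
\tau_n=O(b_n^{k-1}).
\end{equation}
It follows that $\partial_x^{k+1}f_n=O(1/b_n)$, so $f(t,\cdot)$ is a polynomial of degree at most $k$. Its coefficients are continuous in $t$, because $f$ is continuous.

\medskip
\emph{Step 2: an integral equation.} Fix $R\ge1$ and let $\zeta_R=\inf\{t:|X_n(t)|>R\}$. We apply Proposition~\ref{prop:reduce}, conditionally on $\sigma(0)$, with $S=\tau_nT$ and
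\[
\delta_n=\frac{\log\tau_n}{b_n\sqrt{\tau_n}}.
\]
Then $b_n\delta_n\to0$, and $b_n\tau_n\delta_n^2=b_n^{-1}\log^2\tau_n\to0$ by \eqref{eq:tau}. Since $n\delta_n^2=r_n\log^2\tau_n$, the exceptional event of the proposition is negligible.

By a diagonal argument, there are numbers $\eps_n\to0$ such that, outside a negligible event, $b_nD_0\le\eps_n$ in case (i) of Definition~\ref{def:init}, and $b_nD_0^2\le\eps_n$ in case (ii). Let $\Omega_n$ be the complement of these two negligible events.

For $|x|\le R+1$ and large $n$, \eqref{eq:slow} gives
\[
|F_n(c_n(t)+x/b_n)|\le|F_n(c_n(t))|+\frac{|f_n(t,x)-f_n(t,0)|}{b_n\tau_n}\le\delta_n.
\]
Thus $\zeta\ge\tau_n(\zeta_R\wedge T)$. Suppose that $\Omega_n$ occurs, that $|X_n(0)|\le R$, and that $t\le\zeta_R\wedge T$. Then $|X_n(t)|\le R+1$. Use \eqref{eq:R1} together with \eqref{eq:corr1} in case (i), or with \eqref{eq:corr2} in case (ii). Since $\Gamma\Psi_n'\to1$ near $m_*$, we get
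\[
\Gamma b_n\big[\Phi_n(\sigma(\tau_nt))-\Psi_n(c_n(t))\big]=X_n(t)+o(1).
\]
Here and below, $o(1)$ is bounded by a deterministic null sequence, uniformly in $t$. Multiply \eqref{eq:R2} by $\Gamma b_n$ and use $\frac{\mathrm d}{\mathrm dt}\Psi_n(c_n)=\dot c_n/\Gamma_n(c_n)$ and $f_n\to f$. This yields
\begin{equation}\label{eq:int}
X_n(t)=X_n(0)+\Gamma\int_0^tf(s,X_n(s))\dd s+\Gamma b_nM(\tau_nt)+o(1).
\end{equation}
By \eqref{eq:R1}, we also have $|V(\tau_nt)-2/(\beta\Gamma)|\le\eta_n$ for some deterministic $\eta_n\to0$.

\medskip
\emph{Step 3: the noise.} Let $W_n(t)=\Gamma b_nM(\tau_nt)$ until the first time at which $|V(\tau_nt)-2/(\beta\Gamma)|>\eta_n$. Afterwards let $W_n$ have the increments of an independent Brownian motion with variance $2\Gamma/(\beta r_n)$ per unit time. Under the conditions of Step~2, $W_n$ can replace the martingale term in \eqref{eq:int}. For every initial configuration, $W_n$ is a martingale and, uniformly,
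\[
r_n\frac{\mathrm d\langle W_n\rangle}{\mathrm dt}=\frac{2\Gamma}\beta+o(1),\qquad r_n|W_n(t)-W_n(t-)|\le\frac{\Gamma}{b_n\tau_n}\to0.
\]
Let $\alpha$ be a step function. The exponential martingale associated with $r_n\int\alpha\dd W_n$ involves the terms $e^y-1-y$ at the possible jumps $y$, and these equal $\frac12y^2(1+o(1))$. It therefore has the form
\begin{equation}\label{eq:expmart}
\exp\Big\{r_n\Big(\int_0^t\alpha\dd W_n-\frac\Gamma\beta\int_0^t\alpha^2\dd s+o(1)\Big)\Big\}.
\end{equation}
Take any sequence of deterministic initial configurations. By \eqref{eq:expmart} and the G\"artner--Ellis theorem, the finite-dimensional distributions of $W_n$ satisfy the same LDP as those of the Brownian motion above. Doob's inequality, applied to \eqref{eq:expmart} with constant $\alpha$, gives
\[
\limsup_nr_n^{-1}\log\PR\Big[\sup_{t\le s\le t+\eta}|W_n(s)-W_n(t)|>\eps\Big]\le-\frac{\beta\eps^2}{4\Gamma\eta}.
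\]
Hence $W_n$ is $C$-exponentially tight. For such a sequence, the finite-dimensional LDPs imply the LDP in path space, and the rate function is the supremum of the finite-dimensional ones \cite[Thms.~4.28, 4.30]{FK06}. Here this is $J(w)=\frac\beta{4\Gamma}\int_0^T\dot w^2\dd t$ for absolutely continuous $w$ with $w(0)=0$, and $J(w)=\infty$ otherwise.

As the sequence of configurations was arbitrary, the upper and lower bounds are uniform in $\sigma(0)$. Conditioning on $\sigma(0)$ gives the bounds with rate $I_0(x)+J(w)$ for $(X_n(0),W_n)$ on product sets. The pair is exponentially tight, so it satisfies the LDP with this good rate function.

\medskip
\emph{Step 4: contraction.} Let $f^R(t,x)=f(t,(x\wedge R)\vee(-R))$, which is Lipschitz in $x$. Let $Z_n$ solve
\[
Z_n(t)=X_n(0)+\Gamma\int_0^tf^R(s,Z_n(s))\dd s+W_n(t).
\]
Skorokhod convergence implies $L^1$ convergence. By Gronwall's lemma, $Z_n$ is therefore a continuous function of $(X_n(0),W_n)$. So $Z_n$ satisfies the LDP with the good rate function $I^R$ obtained from \eqref{eq:rate} by replacing $f$ with $f^R$. By \eqref{eq:int} and Gronwall's lemma,
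\begin{equation}\label{eq:close}
\sup_{t\le\zeta_R\wedge T}|X_n(t)-Z_n(t)|=o(1)\qquad\text{on }\Omega_n.
\end{equation}
This is trivial if $|X_n(0)|>R$. On $\Omega_n$, if either process is bounded by $R-1$ on $[0,T]$, it follows that $\zeta_R>T$ and that the two processes are uniformly close. Since $I^R=I$ on paths bounded by $R$, and $R$ is arbitrary, the local LDP follows.

If $f$ is confining, then $xf^R(t,x)\le C(1+x^2)$ uniformly in $R\ge1$. Thus
\[
\frac{\mathrm d}{\mathrm dt}\sqrt{1+\gamma^2}\le C\sqrt{1+\gamma^2}+|\dot\gamma-\Gamma f^R(t,\gamma)|,
\]
and likewise with $f$ in place of $f^R$. The level sets of $I$ and $I^R$ are therefore bounded in the supremum norm, uniformly in $R$. Each level set of $I$ coincides with that of $I^R$ for large $R$, so $I$ is good. By \eqref{eq:close},
\[
\limsup_nr_n^{-1}\log\PR\big[\sup_{t\le T}|X_n(t)|>R\big]\le-\inf\big\{I^R(\gamma):\sup_{t\le T}|\gamma(t)|\ge R-1\big\}.
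\]
The right side tends to $-\infty$ as $R\to\infty$. This gives the upper bound for all closed sets.\qed

\begin{remark}\label{rem:lln}
Suppose that the initial configurations are prepared at $x$. The LDP for $Z_n$ and \eqref{eq:close} show that $X_n$ converges in probability to the solution of $\dot\gamma=\Gamma f(t,\gamma)$, $\gamma(0)=x$. The convergence is uniform on each compact time interval on which this solution exists. No confinement is needed.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:iff}}

If (ii) holds, then $b_nF_n(c_n)=f_n(0)/\tau_n\to0$. So prepared configurations exist, and Theorem~\ref{thm:main} gives (i).

Assume (i). An LDP with a good rate function on a Polish space implies tightness, so $X_n$ is tight for each starting point $x$. Since configurations prepared at $0$ exist, (N1) gives $b_nF_n(c_n)\to0$. Let
\[
s_n=\max_{0\le j\le k}b_n^{1-j}|F_n^{(j)}(c_n)|.
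\]
Then $s_n\to0$ and $s_n\ge b_n^{1-k}/C$. By Taylor's formula, the function
\[
g_n(x)=s_n^{-1}b_nF_n(c_n+x/b_n)=f_n(x)/(\tau_ns_n)
\]
is, up to a locally uniform error $O(1/b_n)$, a polynomial of degree at most $k$. Its coefficients are bounded, and one of them is at least $1/k!$ in absolute value. So every subsequence has a further subsequence along which $g_n$ converges to a non-zero polynomial $g$.

Suppose that $\tau_ns_n\to\infty$ along such a subsequence, and pick $x$ with $g(x)\ne0$. The time scale $1/s_n$ satisfies \eqref{eq:scales}, with speed $r_n\tau_ns_n$. By Remark~\ref{rem:lln}, for small $t$ the process $X_n(t/(\tau_ns_n))$ converges to the non-constant solution of $\dot\gamma=\Gamma g(\gamma)$, $\gamma(0)=x$. Thus $X_n$ moves by a fixed amount within a time $o(1)$ after $0$. This contradicts tightness in $D[0,T]$.

Hence $\tau_ns_n$ is bounded, and $(f_n)$ is relatively compact for locally uniform convergence. Let $f$ be a limit point; it is a polynomial. If $f$ were not confining, some solution of $\dot\gamma=\Gamma f(\gamma)$ would explode before time $T$. By Remark~\ref{rem:lln}, this would again contradict tightness. So $f$ is confining, and along the subsequence the MDP holds with drift $f$.

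By uniqueness of rate functions, for each $x$ the rate function in (i) has exactly one zero, namely the solution of $\dot\gamma=\Gamma f(\gamma)$, $\gamma(0)=x$. The initial slope of this path determines $f(x)$. So the limit point is unique, and (ii) holds.\qed

\section{Independent fields}\label{sec:iid}

Let $d_n$ be the supremum distance between the distribution functions of $\mu_n$ and $\mu$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma90} states that
\begin{equation}\label{eq:dkw}
\PR[d_n>s]\le2e^{-2ns^2}.
\end{equation}
By the Borel--Cantelli lemma, $d_n=O(\sqrt{n^{-1}\log n})$ almost surely, under any coupling of the environments. In particular Assumption~\ref{ass} holds. Integration by parts gives $\sup_m|F_n^{(j)}(m)-F^{(j)}(m)|\le C_jd_n$. Therefore, for $b\ge1$ and locally uniformly in $x$,
\begin{align}
b^kF_n(m_*+x/b)&=b^k\xi_n-ax^k+O(b^{-1}+b^{k-1}d_n),\label{eq:exp0}\\
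b^{k-1}F_n'(m_*+x/b)&=-kax^{k-1}+O(b^{-1}+b^{k-1}d_n).\label{eq:exp1}
\end{align}
For $b=b_n\to\infty$ with $b_n=O(\ell_n)$, the error terms tend to zero almost surely.

\subsection{Proof of Theorem~\ref{thm:iid}}

By the law of the iterated logarithm, almost surely $\xi_n\sqrt{n/\log\log n}$ has limit superior $\sqrt2\,\Sigma$ and limit inferior $-\sqrt2\,\Sigma$.

In case (a) this gives $b_n^k\xi_n\to0$. By \eqref{eq:exp0}, $f_n(x)\to-ax^k$, and Theorem~\ref{thm:main} applies.

In case (b) it gives $\liminf_nb_n^k\xi_n<0<\limsup_nb_n^k\xi_n$. Suppose that property (i) holds for some $c_n\to m_*$. By Theorem~\ref{thm:iff}, $f_n(x)=b_n^kF_n(c_n+x/b_n)$ converges locally uniformly. It differs from its Taylor polynomial of degree $k$ by $O(1/b_n)$, so the coefficients converge. In particular $b_nF_n^{(k-1)}(c_n)$ converges. Now
\[
b_nF_n^{(k-1)}(c_n)=k!\,a\,y_n(1+o(1))+O(b_nd_n),\qquad y_n:=b_n(m_*-c_n),
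\]
and $b_nd_n\to0$. So $y_n$ converges. Then $b_n^k\xi_n=f_n(y_n)$ converges too, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:beyond}}

Since $\ell_n^k=\sqrt n$, part (a) follows from \eqref{eq:exp0} and Theorem~\ref{thm:main}.

For (b), put $u_n=\ell_n(c_n-m_*)$. Then $u_n(0)=u_0$ and
\[
\dot u_n=\tau_n\ell_n^{1-k}\,\Gamma_n(m_*+u_n/\ell_n)\,\ell_n^kF_n(m_*+u_n/\ell_n).
\]
By \eqref{eq:exp0}, the vector field converges locally uniformly to $\vartheta\Gamma(z-au^k)$. The solution $u$ is global because $m_*$ is stable, so $u_n\to u$ uniformly on $[0,T]$. Thus $c_n\to m_*$ uniformly, and $F_n(c_n(t))=O(n^{-1/2})$. This implies \eqref{eq:slow}, since $b_n^2\tau_n\ll n$. Finally,
\[
f_n(t,x)=b_n\tau_n\big[F_n(c_n(t)+x/b_n)-F_n(c_n(t))\big]=\tau_nx\,F_n'\Big(m_*+\frac{u_n(t)+o(1)}{\ell_n}\Big),
\]
because $b_n\gg\ell_n$. By \eqref{eq:exp1}, this converges locally uniformly to $-\vartheta ka\,u(t)^{k-1}x$, which is confining. Theorem~\ref{thm:main} applies.\qed

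\subsection{Proof of Theorem~\ref{thm:annealed}}

Let $\varrho_n=nb_n^{-2k}$ and $z_n=b_n^k\xi_n$. By the moderate deviation principle for bounded i.i.d.\ sums \cite[Thm.~3.7.1]{DZ98}, $z_n$ satisfies the LDP at speed $\varrho_n$ with rate function $z^2/(2\Sigma^2)$. The map $z\mapsto\gamma_z$ is continuous and injective. So it suffices to show that $\sup_t|X_n-\gamma_{z_n}|$ vanishes superexponentially at speed $\varrho_n$.

Fix $\eps,K>0$, and let $E_n$ be the set of environments with $|z_n|\le K$ and $d_n\le b_n^{1/2-k}$. By \eqref{eq:dkw}, the second condition fails with probability at most $2e^{-2\varrho_nb_n}$. Hence
\[
\limsup_n\varrho_n^{-1}\log\PR[E_n^c]\le-K^2/(2\Sigma^2).
\]

Take any sequence of environments in $E_n$, and any subsequence along which $z_n$ converges to some $z$. Assumption~\ref{ass} holds for these environments. By \eqref{eq:exp0}, $f_n(x)\to z-ax^k$, and the initial configurations are prepared at $x_0$. Theorem~\ref{thm:main} gives a quenched LDP at speed $r_n=\varrho_nb_n^{k-1}$, with a good rate function whose only zero is $\gamma_z$. So along the subsequence, the quenched probability of $\{\sup_t|X_n-\gamma_{z_n}|>\eps\}$ is eventually at most $e^{-\eta r_n}$ for some $\eta>0$.

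Since $r_n\gg\varrho_n$, the supremum of this probability over $E_n$ is superexponentially small at speed $\varrho_n$. Letting $K\to\infty$ completes the proof.\qed

\appendix
\section{Appendix: the conjectured form of the limiting drift}\label{app}

In \cite{CK18} the limiting drift is computed by a recursion, and Conjectures 4.9 and 5.5 there propose a closed formula at every order. The formula follows from a Lyapunov--Schmidt type substitution. This appendix is independent of the rest of the paper.

Consider the operators
\[
\cQ_j=\begin{cases}
\sum_m\big(a^0_{j,m}x^m\partial_x+a^1_{j,m}x^{m-1}y\,\partial_y\big),& j\text{ odd},\\[2pt]
\sum_m\big(a^+_{j,m}x^{m-1}y\,\partial_x+a^-_{j,m}x^m\partial_y\big),& j\text{ even}.
\end{cases}
\]
The sums run over $1\le m\le j$ with $m\equiv j\pmod 2$, and all other coefficients are zero. Assume $a^0_{1,1}=0$ and $a^1_{1,1}\ne0$. Let $P_0$ denote evaluation at $y=0$. Given a smooth function $\psi[0]=\psi(x)$, define for $r\ge1$
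\[
\phi[r]=\sum_{l<r}\cQ_{r+1-l}\psi[l],
\]
and let $\psi[r]$ be the polynomial in $y$ without constant term that solves $\phi[r]+\cQ_1\psi[r]=P_0\phi[r]$.

\begin{proposition}
Let $\nu\ge2$ be even, and suppose that $P_0\phi[r]=0$ for all even $r$ with $2\le r<\nu$. Then $P_0\phi[\nu]=E_\nu\psi'$, where
\[
E_\nu(x)=\sum_ma^0_{\nu+1,m}x^m+\sum_{p\ge2}\Big(\frac{-1}{a^1_{1,1}}\Big)^{p-1}\sum a^-_{j_1,m_1}\Big(\prod_{i=2}^{p-1}a^1_{j_i,m_i}\Big)a^+_{j_p,m_p}\,x^{m_1+\dots+m_p-p+1}.
\]
The inner sum is over all indices with $j_1+\dots+j_p=\nu+p$ and $j_2,\dots,j_{p-1}\ne1$.
\end{proposition}

This is Conjecture 5.5 of \cite{CK18}. Conjecture 4.9 is the case in which only the coefficients with $m=j$ are present. In both, the left side is printed as $P_0\psi[\nu]$, which is zero by construction; we read it as $P_0\phi[\nu]$.

\begin{proof}
We work with formal power series in $\eps$. Write
\[
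\sum_j\eps^{j-1}\cQ_j=(A^0+yA^+)\partial_x+(A^-+yA^1)\partial_y,
\]
where each $A^\bullet$ collects the coefficients $a^\bullet$ and depends only on $\eps$ and $x$. The series $A^0$ and $A^1$ are even in $\eps$, and $A^\pm$ are odd. Moreover $A^0=O(\eps^2)$ and $A^1=a^1_{1,1}+O(\eps^2)$. With $U=\sum_l\eps^l\psi[l]$, the recursion reads
\[
(A^0+yA^+)\partial_xU+(A^-+yA^1)\partial_yU=\sum_{r\ge1}\eps^rP_0\phi[r].
\]
The right side does not depend on $y$. Substituting $y=-A^-/A^1=O(\eps)$ removes the second term on the left, and gives
\begin{equation}\label{eq:LS}
\Big(A^0-\frac{A^-A^+}{A^1}\Big)\big(\psi'+O(\eps)\big)=\sum_{r\ge1}\eps^rP_0\phi[r].
\end{equation}
Expanding $1/A^1$ as a geometric series shows that the first factor is $\sum_{r\ge2\text{ even}}\eps^rE_r$, with the polynomials $E_r$ of the statement.

If $\psi$ is constant there is nothing to prove. Otherwise, suppose that some $E_r$ with $r<\nu$ is non-zero, and take the least such $r$. Then \eqref{eq:LS} gives $P_0\phi[r]=E_r\psi'\not\equiv0$, contrary to the hypothesis. So all these $E_r$ vanish, and the coefficient of $\eps^\nu$ in \eqref{eq:LS} gives the claim.
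\end{proof}

\end{document}
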